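\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof: }}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Two short proofs for tilings of quadriculated annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_A(p,q)$ count the domino tilings of a wall-free quadriculated
annulus by flux and volume. Saldanha and Tomei showed that its non-zero
roots in $p$ are roots of unity if $q=-1$ and distinct negative numbers if
$q>0$. We read both facts off a null vector of the Kasteleyn matrix.
For $q=-1$, the vector has a potential which is constant along billiard paths.
For $q>0$, it defines closed polygons, whose angles we add up using
Euler's formula.
\end{abstract}

On a disk, signed counts of domino tilings cancel almost completely:

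\begin{theo}[\cite{DT}]
\label{theo:DT}
The black-to-white adjacency matrix of a balanced quadriculated disk has
determinant $0$ or $\pm1$.
\end{theo}

Saldanha and Tomei (\cite{ST1}, \cite{ST2}) found a counterpart for annuli,
Theorem \ref{theo:main} below. Their proof studies transfer matrices on the
$n$-fold covers of the annulus. It relies on Theorem \ref{theo:DT}, the flip
connectivity theorem of \cite{STCR}, a mixing property of tilings of long
bands, the Perron--Frobenius theorem and asymptotics of symmetric functions
of the roots. The proof given here needs none of these. Besides Kasteleyn's
determinant formula, which is part of the setting, its tools are Euler's
formula and Gauss--Bonnet. Theorem \ref{theo:DT} comes out as a by-product.

Several ingredients have precedents. Polygons built from Kasteleyn null
vectors appear in \cite{KS} and \cite{KLRR}, and our angle count resembles
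the index count of \cite{GGT}. Kenyon (\cite{Ke}) proved an analogous
theorem on distinct roots for the Laplacian, by showing that null vectors
do not vanish on the boundary and varying the weights; we borrow both ideas.
Barkley and Liu (\cite{BL}) described null vectors modulo 2 in simply
connected regions by billiard paths. Other approaches to the location of
the roots of such polynomials go through transfer matrices and total
positivity (see \cite{KOS}, \cite{GP}).

\section{Walls and blocks}

A {\it quadriculated annulus} $A$ is an annulus made of finitely many squares
glued along sides, four around each interior vertex. We draw it in the
plane around a {\it hole}; it need not fit in the square grid.
Squares sharing a side have opposite colors, black and white, and $A$ is
{\it balanced}: the two colors are equally frequent. We assume that $A$ has a
domino tiling, since otherwise there is nothing to count, and fix one, $t_0$.
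Two squares in the same domino of $t_0$ are {\it partners}.

Let $G$ be the plane graph whose nodes are the (centers of the) squares, with
an edge across each shared side. Its faces are a quadrilateral around each
interior vertex of $A$, a face containing the hole, and the unbounded face.

A {\it zig-zag} is a path of sides turning alternately left and right.
As in \cite{ST1}, a {\it wall} is a simple closed zig-zag enclosing as many
black squares as white ones. (The only walls we meet avoid $\partial A$.
They therefore bound ladders, which is how walls are described in \cite{ST2}.)

Draw an arrow from each black square to each of its neighbors, and from each
white square to its partner. Exchanging the colors reverses all arrows.
A {\it block} is the subgraph of $G$ induced by a strongly connected component
of this directed graph; this is the classical decomposition of \cite{DM}.
Blocks are unions of dominoes of $t_0$. A block is {\it essential} if it
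contains a cycle around the hole, that is, if the hole lies in one of its
bounded faces. We use the absence of walls only through the following fact.

\begin{prop}
\label{prop:wall}
A wall-free annulus has at most one essential block.
\end{prop}

\begin{pf}
Suppose that distinct blocks $K_1,K_2$ contain cycles $C_1,C_2$ around the
hole, with $C_1$ inside $C_2$. Exchanging colors if necessary, assume that no
directed path goes from $K_1$ to $K_2$. Let $S_1$ consist of the squares
reachable from $K_1$, and $S_2$ of those from which $K_2$ is reachable.
These sets are disjoint connected unions of dominoes of $t_0$.
A black square of $S_1$ has all its neighbors in $S_1$.
A white square of $S_1$ has at least two edges to $S_1$: otherwise no arrow
would enter its domino from the rest of $S_1$, and $K_1$ would be a single edge.

Let $U$ be the component of $G-S_1$ containing $S_2$. Both $U$ and its
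complement are connected, so the edges between them are dual to a simple
closed curve. This curve runs between $C_1$ and $C_2$, so it is a path
$\zeta_1$ of sides through interior vertices only. Traversed counterclockwise,
it always has a white square of $S_1$ on its left and a black square of $U$ on
its right, and hence turns at every vertex. It never turns left twice in a
row, as that would put three sides of a white square of $S_1$ on $\zeta_1$.
Thus its {\it total turning}, left turns minus right turns, is at most $0$,
with equality only if $\zeta_1$ is a zig-zag.

Symmetrically, $S_2$ yields a path $\zeta_2$ which has black squares of $S_2$
on its right and never turns right twice in a row. Its total turning is at
least $0$. Since $A$ is flat, Gauss--Bonnet, applied between $\zeta_i$ and the
inner boundary, shows that the two total turnings are equal.
So $\zeta_1$ is a zig-zag. No domino of $t_0$ crosses it, so it is a wall.
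\end{pf}

\section{The Kasteleyn matrix}

Fix a {\it cut} $\xi$, a simple path of sides crossing $A$ from one boundary
component to the other. For an edge $e$ of $G$, traversed from black to white,
let $\phi(e)$ be $1$, $-1$ or $0$ according as $e$ crosses $\xi$
counterclockwise, clockwise or not at all.
As in \cite{ST2}, edges also carry integers $\nu(e)$ whose sum over a tiling
goes up by one under a positive flip. All we need to know about them is that
their alternating sum around each quadrilateral is $\pm1$.
The {\it flux} $\phi(t)$ and {\it volume} $\nu(t)$ of a tiling $t$ are the sums
of these numbers over its dominoes, and the {\it $q$-flux polynomial} is
\[ \Phi_A(p,q)=\sum_t p^{\phi(t)}q^{\nu(t)}. \]

Give $e$ the weight $m(e)=(-q)^{\nu(e)}(\eta p)^{\phi(e)}$, where the sign
$\eta=\pm1$ is chosen below. The {\it Kasteleyn matrix} $M$ has a row for each
black square and a column for each white one. Its $(b,w)$ entry is the total
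weight of the edges joining $b$ to $w$.

Let $F$ be a face of a connected subgraph of $G$, and walk along its boundary
keeping $F$ on the left. A {\it corner} of $F$ is a passage through a white
square, arriving by an edge $e$ and leaving by an edge $e'$. Set
\[ X(F)=\prod_{(e,e')}\Big(-\frac{m(e')}{m(e)}\Big), \]
the product being over the corners of $F$. For the quadrilaterals of $G$ we
have $X=-q^{\pm1}$. For the face of $G$ containing the hole,
$X=\pm q^j/(\eta p)$ for some $j$, and we choose $\eta$ so that $X=-q^j/p$.

Kasteleyn's theorem (\cite{K}; see also \cite{Ku}) concerns a connected plane
bipartite graph with non-zero real weights and $X<0$ on every bounded face.
It says that all perfect matchings contribute with the same sign to the
determinant. This applies when $p,q>0$, so that, as Laurent polynomials,
\[ \det M=\pm\Phi_A(p,q). \]

\begin{theo}[\cite{ST1}, \cite{ST2}]
\label{theo:main}
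Let $A$ be a wall-free balanced quadriculated annulus.
\begin{enumerate}[(a)]
\item Unless $\Phi_A(p,-1)$ vanishes identically, each of its non-zero roots
is a root of unity.
\item For each $q>0$, the non-zero roots of $\Phi_A(p,q)$ are negative and
simple.
\end{enumerate}
\end{theo}

The proviso in (a), tacit in the original statement, is necessary: a
$2\times2$ square attached to an annulus along a single side contributes a
factor $1+q$.

\section{The angle count}

In this section $q>0$ is fixed, and each weight $m(e)$ may be multiplied by
its own positive constant. The letter $c$ stands for various positive
constants. Thus $X=-c$ for the quadrilaterals of $G$, and $X=-c/p$ for the
face containing the hole. A standard parity argument extends this to subgraphs.

\begin{lemma}
\label{lemma:parity}
Let $F$ be a bounded face of a connected subgraph of $G$, with an even number
of nodes of $G$ in its interior. Then $X(F)=-c/p$ if $F$ contains the hole,
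and $X(F)=-c$ otherwise.
\end{lemma}

\begin{pf}
The open disk $F$ consists of $v$ nodes, $a$ open edges and $r$ faces of $G$,
where $v-a+r=1$. Multiply the values of $X$ on these $r$ faces.
Each of the $a$ edges is walked once in each direction and contributes $-1$,
and the other steps make up the boundary of $F$.
Hence $(-1)^aX(F)$ equals $(-1)^rc/p$ or $(-1)^rc$, respectively.
Since $v$ is even, $r-a$ is odd.
\end{pf}

For a block $K$, let $M_K$ be the square submatrix of $M$ indexed by its squares.

\begin{prop}
\label{prop:angle}
Let $p$ be a non-zero complex number, and let $f\ne0$ be a function on the
black squares of $K$ with $fM_K=0$. Then $p<0$, the block $K$ is essential,
and $f$ is non-zero at every black square on the boundary of the unbounded
face of $K$. The same holds for functions $g\neq0$ on white squares with $M_Kg=0$.
\end{prop}

\begin{pf}
Exchanging colors keeps the blocks and inverts each $X(F)$, so it suffices to
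treat $f$. Take the edges of $K$ at whose black end $f$ is non-zero, and let
$H$ be a connected component of the graph they form. Say $H$ has $B$ black
squares, $W$ white squares, $E$ edges and $R$ faces. For an edge $e$ of $H$
with black end $b$, put $z(e)=f(b)m(e)\neq0$. Give each corner $(e,e')$ the angle
\[ \theta=\big|\arg\big(-z(e')/z(e)\big)\big|\in[0,\pi]. \]

At a white square of degree $d$ in $H$, the $d$ numbers $z(e)$ add up to zero.
They are the sides of a closed polygon, whose angles $\theta$ add up to at most
$(d-2)\pi$. Indeed, join the directions of consecutive sides by shortest arcs.
This gives a closed path on the unit circle, of length $\sum(\pi-\theta)$.
If the length were less than $2\pi$, the path would lie in an open half-circle,
and the $z(e)$ could not add up to zero. Therefore all the angles of $H$
add up to at most $(E-2W)\pi$.

For a face $F$ of $H$, let $\theta(F)$ be the sum of the angles at its corners.
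Let $n(F)$ be the number of white squares of $H$ whose partner lies in the
interior of $F$. Every black square of $H$ has its partner in $H$, so
$\sum_F n(F)=W-B$. By Euler's formula,
\begin{equation}
\label{eq:count}
\sum_F\Big(\frac{\theta(F)}{\pi}+n(F)\Big)\le(E-2W)+(W-B)=R-2.
\end{equation}

In the product of $-z(e')/z(e)$ over the corners of $F$, the values of $f$
cancel, leaving $X(F)$. Hence $\theta(F)\ge|\arg X(F)|$.
If $n(F)=0$, the squares inside $F$ are paired off by $t_0$, so
Lemma \ref{lemma:parity} applies whenever $F$ is bounded.
It follows that every bounded face not containing the hole contributes at
least $1$ to (\ref{eq:count}): either $n(F)\ge1$, or $X(F)<0$ and
$\theta(F)\ge\pi$.

There are at least $R-2$ such faces, so (\ref{eq:count}) leaves no room.
The hole must lie in a bounded face $F_0$, and both $F_0$ and the unbounded
face $F_\infty$ must contribute $0$. In particular $K$ is essential, and
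$X(F_0)=-c/p$ is positive, so $p<0$.

Finally, no arrow of $K$ leads from $H$ into $F_\infty$: those starting at
black squares of $H$ stay in $H$, and $n(F_\infty)=0$ rules out those starting
at white squares. As $K$ is strongly connected, it has no square inside
$F_\infty$. So the squares bordering the unbounded face of $K$ belong to $H$,
and $f$ is non-zero at the black ones.
\end{pf}

\section{The proof}

Consider first item (a), where $q=-1$ and $m(e)=\mu^{\phi(e)}$ with $\mu=\eta p$.
The universal cover of $A$ is a band made of copies $\Delta_i$ of $A$ cut along
$\xi$, numbered counterclockwise. Let $\tau$ be the translation taking $\Delta_i$
to $\Delta_{i-1}$. Lift a row vector to the band and multiply it by $\mu^{-i}$
on $\Delta_i$. This identifies the left null vectors of $M$ with the functions
$f$ on black squares of the band which add up to zero around each white square
and satisfy $f\circ\tau=\mu f$.

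Direct the sides of the band so that they form a cycle around each white square
and alternate in direction around each black square. In the square grid this is
achieved by one-way streets of alternating directions. The band, being flat and
simply connected, can be laid on the grid (with overlaps) and inherits such
directions. One side determines all the others, so $\tau$ either preserves all
directions or reverses them all. Put $\epsilon=1$ or $-1$ accordingly, and
$\rho=\epsilon\mu=\pm p$.

Given $f$, we look for a {\it potential} $u$ on the vertices of the band.
It should increase by $f(b)$ along each side of each black square $b$, and be
constant along sides belonging to no black square. These increments always
cancel around a black square, and they cancel around a white square exactly
when $f$ adds up to zero there. So $u$ exists, and is unique up to a constant.

Link opposite vertices of each black square, and link the two ends of each side
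belonging to no black square. Call the resulting equivalence classes of vertices
{\it billiard paths}; they may branch at the boundary. A potential is constant on
each billiard path. Conversely, a function with this property has the same
increment along the four sides of each black square, and is thus a potential.

The condition $f\circ\tau=\mu f$ says that $u\circ\tau-\rho u$ is constant, and
$f\neq0$ says that $u$ is not constant. If $\rho\neq1$, we can add a constant to
$u$ so that $u\circ\tau=\rho u$, and no non-zero constant satisfies this equation.
Therefore, for $\rho\neq0,1$,
\begin{quote}
$\Phi_A(p,-1)=0$ if and only if some non-zero function $u$ on the set of
billiard paths satisfies $u\circ\tau=\rho u$.
\end{quote}
If $\tau$ has an infinite orbit on this set, that orbit supports such a function
for every $\rho\ne0$, and $\Phi_A(p,-1)$ vanishes identically. Otherwise $u$ is
non-zero on an orbit of some finite length $n$, and $\rho^n=1$.
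Since $p=\pm\rho$, this proves (a).

For instance, the band covering the cylinder of circumference 6 and height 4 has
five billiard paths, which $\tau$ permutes cyclically. This accounts for the
factor $p^4+p^3+p^2+p+1$ computed in \cite{ST2}.

We turn to item (b). Order the blocks so that all arrows between different blocks
point forward. Then $M$ is block triangular, and $\Phi_A=\pm\prod_K\det M_K$.
By Proposition \ref{prop:angle}, the non-zero roots are negative and come only
from essential blocks. By Proposition \ref{prop:wall}, there is at most one such
block $K$. It remains to show that a non-zero root $\lambda$ of
$P(p)=\det M_K$ is simple.

Choose an edge $e$ on the boundary of the unbounded face of $K$, with black end
$b$ and white end $w$. By Proposition \ref{prop:angle}, at $p=\lambda$ a non-zero
left null vector $f$ of $M_K$ has $f(b)\neq0$, and a non-zero right null vector $g$
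has $g(w)\ne0$. In particular $M_K$ has corank one, so its cofactor at $(b,w)$
is a non-zero multiple of $f(b)g(w)$.
Thus multiplying $m(e)$ by $1+s$ changes $P$ into $P+sQ$, where $Q$ is a real
Laurent polynomial with $Q(\lambda)\neq0$.

Suppose $\lambda$ has multiplicity $k\ge2$. Near $\lambda$ we can write
$-P/Q=\pm h^k$, where $h$ is a holomorphic local coordinate, vanishing at
$\lambda$ and real on the real axis. For small real $s$ of a suitable sign,
the equation $\pm h^k=s$ has a non-real solution, so $P+sQ$ has a non-real root.
This contradicts Proposition \ref{prop:angle} for the modified weights,
and proves (b).

We close with two applications. First, the argument for (b) uses squares only
in Proposition \ref{prop:wall}. Take any connected plane bipartite graph with a
perfect matching, positive edge weights and a bounded face marked as the hole.
With Kasteleyn signs in place of $(-1)^{\nu(e)}$, the same argument shows that
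the non-zero roots of its flux polynomial are negative, and that they are
simple if at most one block is essential.

Second, potentials can be constructed on a balanced disk, over any field.
They show that the nullity of the black-to-white adjacency matrix is one less
than the number of billiard paths, whatever the field. A non-zero determinant
is therefore divisible by no prime, which is Theorem \ref{theo:DT}.

\end{document}
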